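# Pure Nash Equilibria under Fixed Utility Functions: A Dichotomy for Two Actions and None for Three

Claude

*Autonomous unpublished manuscript*

## Abstract

We study $\mathrm{PURE\text{-}GG}(-,\mathcal U)$, the problem of deciding whether a graphical game has a pure Nash equilibrium when the digraph is arbitrary and the local utility functions come from a fixed finite set $\mathcal U$. The corresponding constraint satisfaction problems are always in P or NP-complete. We determine for which numbers of actions the same holds for games.

For two actions it does: there are six tractable classes, one of which rests on the even cycle algorithm for digraphs, and every other case is NP-complete. For three actions it fails: every problem in NP is polynomial-time equivalent to $\mathrm{PURE\text{-}GG}(-,\mathcal U)$ for some $\mathcal U$. With more actions, this remains true when best responses are always unique. Hence, unless P = NP, Kosub's dichotomy for fixed points of Boolean networks with local functions given by formulas or circuits does not extend to larger domains. Finally, it is undecidable whether $\mathcal U$ guarantees a pure equilibrium, and finding a guaranteed equilibrium can be equivalent to any total NP search problem.

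## 1. Introduction

Many multi-agent systems consist of a large number of agents of a few kinds, each reacting to a few others. The graphical games of Kearns, Littman and Singh [10] describe such a system by a digraph and one local utility function per player. A basic question is whether the system has a pure Nash equilibrium. Gottlob, Greco and Scarcello [7] showed that this is NP-complete, so one looks for restrictions that make it tractable.

One can restrict either the digraph or the utility functions. Jiang and Safari [9] write $\mathrm{PURE\text{-}GG}(C,\mathcal U)$ for the problem with digraphs in $C$ and utility functions in $\mathcal U$. Following the algorithms of [3, 7], they settled the graph side. Assuming FPT ≠ W[1], a recursively enumerable class of bounded in-degree is tractable exactly when its treewidth is bounded after sinks are repeatedly deleted. See [13] for recent work on that side. This paper is about the other side: which sets of utility functions are tractable on all digraphs?

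Constraint satisfaction suggests what the answer should be. The result of [9] is derived from Grohe's theorem on restricted constraint graphs [8]. The counterpart for restricted constraint relations is the dichotomy between P and NP-completeness. It was proved by Schaefer [18] for two values, conjectured by Feder and Vardi [5] in general, and proved by Bulatov [2] and Zhuk [20]. These theorems do not apply directly to games, because each player carries exactly one constraint and can always satisfy it on her own.

The known results on the utility side concern two actions. Kosub [11] proved a dichotomy for fixed points of Boolean networks whose local functions come from a class closed under composition. This corresponds to games without ties, and he posed the extension to larger domains as an open problem. Brandt, Fischer and Holzer [1] studied symmetric utilities and found tractable cases governed by even cycles. Papadimitriou and Peng [16] and Gilboa [6] classified families of public goods games.

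Our results are as follows.

1. For two actions we classify all finite sets $\mathcal U$, allowing ties and assuming neither symmetry nor closure under composition. Six explicit classes are in P and everything else is NP-complete.
2. For three actions, every NP problem is polynomial-time equivalent to $\mathrm{PURE\text{-}GG}(-,\mathcal U)$ for some finite $\mathcal U$. So, unless P = NP, there is no dichotomy and tractability is undecidable.
3. The same universality holds without ties if the number of actions may depend on the problem. This answers Kosub's question negatively for local functions given by formulas or circuits.
4. It is undecidable whether all games over $\mathcal U$ have a pure equilibrium. Among the sets $\mathcal U$ for which they do, finding one can be equivalent to any total NP search problem.

The difficulty in item 2 is the upper bound. It is easy to simulate a computation by a game, but the same utility functions can then be wired together in unintended ways that encode SAT. We design Boolean gates that detect any incorrect wiring, and we use the third action to turn a detected error into an equilibrium. The plan of proving non-dichotomy by making an input certify that it is a grid comes from Lutz and Wolter [14], who used it for description logics with functional roles. Here nothing may be assumed about the wiring, and a player can show her neighbors only one of three symbols. As in [9], a cycle resembling Matching Pennies is what rules out equilibria.

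These results show that the correspondence between pure equilibria and constraint satisfaction, which is close on the graph side, breaks down on the utility side. Classifying the tractable three-action utility functions would mean classifying all of NP.

## 2. Preliminaries

### 2.1 Graphical Games and Rules

All players have the same finite action set $D$. Pure equilibria depend on utilities only through best responses, so we work with those.

**Definition 1.** A *rule* of arity $k$ is a map $f$ from $D^k$ to the nonempty subsets of $D$. It is *tie-free* if all its values are singletons. A *game over* a finite set $F$ of rules gives each player $v$ a rule $f_v\in F$ and a list $u_1,\dots,u_k$ of distinct other players, whom $v$ *reads*. Its digraph has the arcs $u_i\to v$. An *equilibrium* is a profile $s$ with $s_v\in f_v(s_{u_1},\dots,s_{u_k})$ for all $v$.

Every local utility function has a best-response rule, and every rule arises from a utility function with values 0 and 1. We write $\mathrm{PURE}(F)$ for the problem of deciding whether a game over $F$ has an equilibrium. It is $\mathrm{PURE\text{-}GG}(-,\mathcal U)$ for the corresponding $\mathcal U$, with neighbors listed in any order, and it belongs to NP.

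A problem is *equivalent* to a language $L$ if both of the following hold:

- $L$ reduces to it by a polynomial-time many-one reduction.
- Each of its instances can be turned in polynomial time into a conjunction of disjunctions of statements "$x\in L$" with the same truth value.

### 2.2 Initial Components

An *initial component* of a digraph is a strongly connected component that no arc enters. Every vertex is reachable from one.

**Lemma 2.** Let the arcs of a digraph have weights in $\mathbb Z_2$, and let $R$ meet every initial component. Any map $\sigma:R\to\mathbb Z_2$ extends to all vertices so that each $v\notin R$ has an incoming arc $u\to v$ of weight $\sigma(u)+\sigma(v)$.

*Proof.* Extend $\sigma$ along a breadth-first forest rooted at $R$. ∎

### 2.3 Boolean Constraints and Even Cycles

A Boolean relation is *affine* if it is defined by linear equations over $\mathbb Z_2$, and *bijunctive* if it is defined by a 2-CNF formula. We use the following published results.

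**Theorem 3 (Schaefer [18], special case).** If a finite set of Boolean relations contains $\ne$, a non-affine relation and a non-bijunctive relation, then its satisfiability problem is NP-complete.

**Theorem 4.** (a) [15, 17] One can decide in polynomial time whether a digraph has a directed cycle of even length. (b) [19] For every $j$ there is a simple digraph of minimum in-degree at least $j$ with no directed cycle of even length.

### 2.4 Tilings

A *tiling system* $\mathcal T$ has tiles $[t]=\{1,\dots,t\}$, relations $H,V\subseteq[t]^2$, and sets $P_0,P_1,P_\#,P_{\rm left},P_{\rm acc}\subseteq[t]$. It *accepts* a pair $(y,h)$, where $y\in\{0,1,\#\}^+$ and $h\ge1$, if there is an $h\times|y|$ array of tiles such that:

- left–right neighbors are in $H$ and upper–lower neighbors are in $V$;
- the $j$-th tile of the top row is in $P_{y_j}$;
- the tiles of the left column are in $P_{\rm left}$;
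- the bottom right tile is in $P_{\rm acc}$.

By adding an unused tile, we assume $t\geq2$ and $t\notin P_{\rm acc}$.

**Lemma 5.** From a clocked nondeterministic polynomial-time machine for $L\subseteq\{0,1\}^*$ one can construct a tiling system that accepts $(y,h)$ exactly when
$$y=x\#^j,\qquad x\in L,\qquad |y|\ge S(x),\qquad h\ge T(x).$$
Here $S(x)>|x|$ and $T(x)$ are polynomially bounded and computable in polynomial time. Accepting tilings and accepting computations can be converted into each other in polynomial time.

*Proof.* This is the standard tableau construction (see [4]). Use a one-tape machine that marks polynomially many squares and makes a fixed polynomial number of sweeps over them, simulating one step per sweep. All its computations on $x$ use the same number $S(x)>|x|$ of squares and the same number $T(x)$ of configurations. The rows encode successive configurations, with $\#$ as the blank and the halting configuration repeated.

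It remains to require that the head not cross the right edge and that the last row be accepting. Both conditions are imposed from the corner. The set $P_{\rm acc}$ requires marks "last column" and "last row", which $V$ and $H$ pass upwards and leftwards. ∎

Applied to the halting problem, the tableau construction also shows that it is undecidable whether a tiling system accepts some pair.

## 3. Main Results

### 3.1 Two-Action Rules

Let $D=\{0,1\}$. The *graph* of a rule $f$ is the relation $\{(y,a):y\in f(a)\}$.

**Definition 6.** A rule $f$ has a *dominant action* if some action lies in every $f(a)$. It is an *imitation rule* if there are a nonempty set $I$ of positions and bits $\varepsilon_i$ such that $f(a)=\{a_i\oplus\varepsilon_i:i\in I\}$ for all $a$.

**Example 7.** A player with the imitation rule $f(a_1,a_2)=\{1-a_1,1-a_2\}$ wants to differ from at least one of two neighbors. The graph of $f$ is the not-all-equal relation, whose satisfiability problem is NP-complete. Nevertheless $\mathrm{PURE}(\{f\})$ is in P, by case 6 below.

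### 3.2 Main Theorems

**Theorem 8.** Let $F$ be a finite set of two-action rules. Then $\mathrm{PURE}(F)$ is in P if one of the following conditions is satisfied by all $f\in F$, and is NP-complete otherwise.

1. $0\in f(0,\dots,0)$.
2. $1\in f(1,\dots,1)$.
3. There are no $a\le b$ with $f(a)=\{1\}$ and $f(b)=\{0\}$.
4. The graph of $f$ is affine.
5. The graph of $f$ is bijunctive.
6. $f$ has a dominant action or is an imitation rule.

Every game over $F$ has an equilibrium if and only if $F$ falls under case 1, 2 or 3.

**Theorem 9.** For every $L\in\mathrm{NP}$ there is a finite set $F$ of three-action rules such that $\mathrm{PURE}(F)$ is equivalent to $L$.

**Theorem 10.** For every $L\in\mathrm{NP}$ there is a finite set $F^*$ of tie-free rules on a finite action set such that $\mathrm{PURE}(F^*)$ is equivalent to $L$. The equivalence persists if players may read themselves or read a player several times.

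Since best responses in Theorem 10 are unique, it survives small perturbations of the payoffs. It also applies to fixed points of networks whose local functions are formulas or circuits over the basis $F^*$. Indeed $F^*$ will contain the identity, so such a network becomes a game when each gate is made a player.

**Corollary 11.** Assume P ≠ NP. Then some finite set $F$ of three-action rules makes $\mathrm{PURE}(F)$ neither polynomial-time solvable nor NP-hard, and it is undecidable whether a given set is tractable. Both statements also hold for tie-free rules on finite action sets.

*Proof.* By Ladner's theorem [12], there is an $L\in\mathrm{NP}\setminus\mathrm P$ to which SAT has no polynomial-time Turing reduction. Apply Theorems 9 and 10 to it.

For undecidability, given a machine $M$, let $L$ consist of the satisfiable formulas $\varphi$ such that $M$ halts on empty input within $|\varphi|$ steps. This language is empty if $M$ never halts and NP-complete otherwise. Our constructions are effective. ∎

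**Theorem 12.** (a) It is undecidable whether every game over a given finite set of tie-free rules has an equilibrium.

(b) For every total NP search problem there is a finite set of tie-free rules such that every game over it has an equilibrium, and finding one is polynomial-time Turing equivalent to that problem.

Theorem 8 is proved in Sections 3.3 and 3.4, Theorem 9 in Sections 3.5 and 3.6, and Theorems 10 and 12 in Sections 3.7 and 3.8.

### 3.3 Tractability for Two Actions

In cases 1 and 2 a constant profile is an equilibrium. In case 3, let $f'(a)=1$ if $f(a')=\{1\}$ for some $a'\le a$, and let $f'(a)=0$ otherwise. Then $f'$ is monotone and $f'(a)\in f(a)$. Iterating these functions from the all-zero profile reaches an equilibrium. Cases 4 and 5 are solved by Gaussian elimination and 2-SAT.

For case 6, delete all arcs into players with a dominant action. For each imitator keep only the arcs at the positions $i\in I$, with weights $\varepsilon_i$. We claim that an equilibrium exists exactly when every initial component consisting of imitators has a cycle of even weight. The argument is in the spirit of [1].

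In an equilibrium, each imitator $v$ has an incoming arc $u\to v$ of weight $s_u\oplus s_v$. Following such arcs backwards inside an initial component gives a cycle of even weight. Conversely, assign actions consistently along one such cycle in each of these components, assign the dominant actions, and apply Lemma 2.

Subdividing each arc of weight 0 turns even weight into even length, so Theorem 4(a) applies.

### 3.4 Hardness for Two Actions

A *gadget* is a game in which some players, its *inputs*, have no rule and may take any action. A *negation gadget* has one input $x$ and a non-input player $y$. It has an equilibrium for each value of $x$, and $y=1-x$ in all of its equilibria.

**Lemma 13.** If $F$ falls under none of cases 1–3, then some game over $F$ has no equilibrium, and there is a negation gadget over $F$.

The proof is in Appendix A. The lemma gives the last assertion of Theorem 8.

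Now suppose that $F$ falls under none of the six cases. Two negations in series copy a player. So a player may in effect read any list of players or their negations, with repetitions and including herself. A cycle of two negations gives a *free* player, who can take either action.

**Constants.** Write $\bar a$ for the complement of $a$. Suppose that $f(\bar a)=\{1-y:y\in f(a)\}$ for all $f$ and $a$. Then the complement of an equilibrium is an equilibrium, so one free player and her negation can serve as the constants 0 and 1.

Otherwise there are $f,a,c$ with $f(a)=\{c\}$ and $c\in f(\bar a)$. Let an $f$-player $y$ read herself, with negations chosen so that she sees $a$ when $y=1-c$ and $\bar a$ when $y=c$. Her only equilibrium action is $c$. Negation gives the other constant.

**Forcing an action.** Take a rule $f$ that violates condition 6. It has no dominant action, so there are $a,b$ with $f(a)=\{0\}$ and $f(b)=\{1\}$. Choose them at minimum Hamming distance. Let $I$ be the set of positions where they differ, and let $w_0$ be their common part. Consider the following property of an assignment $w$ to the positions outside $I$:
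$$f(a_I,w)=\{0\}\quad\text{and}\quad f(b_I,w)=\{1\}.$$
If it held for all $w$, minimality would make every other value of $f$ equal to $\{0,1\}$, and $f$ would be an imitation rule. So it holds at $w_0$ and fails at some $w_1$.

Let an $f$-player $y$ see $a_I$ when $y=1$ and $b_I$ when $y=0$. At the other positions let her see $w_x$, where $x$ is an input; this needs only constants, $x$ and its negation. The gadget has an equilibrium exactly when $x=1$. Using negation, we can thus force any player to take either action.

**Equality.** Take a rule $f$ that violates condition 5, and put $S_c=\{a:c\in f(a)\}$. If each of $S_0,S_1$ were empty or a subcube, the graph of $f$ would be bijunctive. So some $S_c$ is nonempty and is not a subcube. It then contains tuples $a,b$ for which some $e$, with $e_i\in\{a_i,b_i\}$ for all $i$, lies outside $S_c$.

We can impose membership in $S_c$ by forcing an $f$-player to play $c$. Substitute constants and literals of $x,x'$ so that the values $(0,0),(1,1),(0,1)$ give the tuples $a,b,e$. The resulting constraint allows $(0,0)$ and $(1,1)$ and forbids $(0,1)$. Imposing it on both $(x,x')$ and $(x',x)$ enforces $x=x'$.

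**The reduction.** Represent variables by free players. To impose $y\in f(a)$, add an $f$-player reading $a$ and make her equal to $y$. We can also impose $\ne$. Since $F$ falls under neither case 4 nor case 5, Theorem 3 gives NP-hardness. This proves Theorem 8. ∎

### 3.5 Circuits That Test Their Own Wiring

**Definition 14.** A *gate type* has a nonempty finite set of *ports* and two families of sets of ports, the *blocking sets* and the *alarm sets*. A *circuit* is a finite acyclic digraph whose nodes are *sources*, which have no inputs, and *gates*. Each gate has a type and reads distinct nodes at its ports.

Given a set $X$ of nodes, a port is *on* if the node read there is in $X$. We say that $X$ *blocks* a gate if the set of its ports that are on is a blocking set. It *raises an alarm* at the gate if that set is an alarm set. A *run* is a set $X$ that blocks none of its own members. A circuit is *safe* if no run raises an alarm.

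Fix a tiling system $\mathcal T$. We define gate types for which every safe circuit is built from rectangles that $\mathcal T$ does not accept. The first type is the *switch*. It has one port, is blocked exactly when that port is on, and has no alarm sets. All other gates are *cells*.

**Labels and ports.** A cell has a *label*, which consists of an *index* $a\in[t]$ and one of eight *kinds*:
$$\mathrm{corner}_c,\quad \mathrm{top}_c\quad(c\in\{0,1,\#\}),\qquad \mathrm{left},\qquad \mathrm{inner}.$$
Cells of kind top or inner *have a west*. Cells of kind left or inner *have a north*. Every cell has a *hub* port and $m$ numbered *probe* ports, where $m$ is fixed below. It also has these *data ports*:

- $O_1,\dots,O_{a-1}$;
- $W_1,\dots,W_t$, if it has a west;
- $N_1,\dots,N_t$, if it has a north;
- $Q$, if it is inner.

The intention is that a position of the rectangle is represented by $t$ cells, one for each tile. A cell reads the earlier cells of its own position, all cells to the west and north, and one cell to the northwest.

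A cell type consists of a label and an *expected label* for each data port. We include all types that satisfy the following conditions.

- The ports $O_b,W_b,N_b$ expect index $b$, and $Q$ expects index $t$.
- The ports $O_b$ expect the cell's own kind.
- The ports $W_b$ expect a common kind, which has a north exactly when the cell does.
- The ports $N_b$ expect a common kind, which has a west exactly when the cell does.

**Links.** A *link* $\alpha.\pi=\beta$ asserts that the cell read at port $\alpha$ reads, at its own port $\pi$, the node read at port $\beta$. A cell of index $a$ has the following links, whenever it has the ports $\alpha$ and $\beta$:
$$O_b.O_{b'}=O_{b'}\ \ (b'<b<a),\qquad O_b.W_t=W_t,\quad O_b.N_t=N_t\ \ (b<a),$$
$$W_t.O_b=W_b,\quad N_t.O_b=N_b\ \ (b<t),\qquad N_1.W_t=Q,\quad W_1.N_t=Q.$$
In every link, $\alpha$ and $\beta$ expect different indices, and hence different labels.

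**Modes.** The *mode* of a cell under $X$ is the subset of $[m]$ whose probe ports are on. Number the labels $1,\dots,8t$. For the $j$-th label $\lambda$, let $G_\lambda$ be a tree on $[m]$ made of three paths, with $1$, $j+1$ and $m-j-3$ edges, joined at a common end. Take $m$ large enough that:

- the trees are pairwise non-isomorphic and have no nontrivial automorphisms;
- each tree has three disjoint edges;
- we can fix distinct three-element subsets of $[m]$: one set $Z_{\lambda,\pi}$ for each label $\lambda$ and each of its data ports $\pi$, and one further set $Z_*$.

**Blocking.** A cell with label $\lambda$ and index $a$ is blocked in exactly these cases:

- **(B1)** its mode is an edge of $G_\lambda$;
- **(B2)** its mode is $Z_{\lambda,\pi}$ and port $\pi$ is on;
- **(B3)** its mode is $Z_*$ and tile $a$ does not fit.

Tile $a$ *fits* if all of the following hold:

- no port $O_b$ is on;
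- if the cell has a west, some $W_b$ with $(b,a)\in H$ is on; otherwise $a\in P_{\rm left}$;
- if the cell has a north, some $N_b$ with $(b,a)\in V$ is on; otherwise $a\in P_c$, where $c$ is the subscript of its kind.

**Alarms.** An alarm is raised at a cell in exactly these cases:

- **(A1)** the hub port and some probe port are on;
- **(A2)** a data port expecting $\mu$ is on, and the mode is an edge of $G_\mu$;
- **(A3)** for a link $\alpha.\pi=\beta$ in which $\alpha$ expects $\mu$, both $\alpha$ and $\beta$ are on, and the mode is $Z_{\mu,\pi}$;
- **(A4)** the index is $t$, the mode is $Z_*$, and some $O_b$ with $b\in P_{\rm acc}$ is on.

Call a circuit *consistent* if every cell satisfies these conditions, which can be checked in polynomial time:

- **(C1)** for each of its probes, either the probe is a switch reading its hub, or its hub is a switch reading the probe;
- **(C2)** each data input is a cell with the expected label and the same ordered list of probes;
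- **(C3)** all its links hold.

**Lemma 15.** In a consistent circuit, no run raises (A1), (A2) or (A3). In an inconsistent circuit, some run of at most five nodes raises one of them.

The proof is in Appendix B. The idea is that an arbitrary circuit has many small runs, and only the intended wiring can block those that would raise an alarm.

**Lemma 16.** In a consistent circuit, every node is reachable from exactly one source. Each cell $g$ of index $t$ is the bottom right corner of a rectangle, with a top row word $y(g)$ and a height $h(g)$ that are computable in polynomial time. Some run raises (A4) at $g$ if and only if $\mathcal T$ accepts $(y(g),h(g))$.

*Proof.* The first claim follows by induction in topological order. A switch has the same source as its input. The hub and probes of a cell share a source by (C1), and its data inputs share it by (C2).

For a cell $v$, let $\mathrm w(v)$ and $\mathrm n(v)$ be its inputs at $W_t$ and $N_t$, when they exist. For a cell $g$ of index $t$, let its *block* $B(g)$ consist of its $O$-inputs followed by $g$. Conditions (C2) and (C3) give these facts:

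- The members of a block have the same kind, the same $\mathrm w$ and the same $\mathrm n$.
- The $O$-inputs of a member are the earlier members.
- The $W$-inputs of a cell $v$ form $B(\mathrm w(v))$, and its $N$-inputs form $B(\mathrm n(v))$.
- If $v$ is inner, then $\mathrm w(\mathrm n(v))=\mathrm n(\mathrm w(v))$, since both are its $Q$-input.

Let the row number of a cell be the number of times $\mathrm n$ can be applied to it. Define its column number by $\mathrm w$ in the same way. The map $\mathrm w$ preserves row numbers. If $v$ has no north, this follows from the condition on kinds. Otherwise it follows by induction from $\mathrm n(\mathrm w(v))=\mathrm w(\mathrm n(v))$. Likewise $\mathrm n$ preserves column numbers.

Hence the blocks reached from $g$ by $\mathrm w$ and $\mathrm n$ are disjoint and form a rectangle. Let $h(g)$ be its height, and let $y(g)$ be the word of subscripts of the kinds in its top row. All its cells have the same probes.

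Suppose that a run $X$ raises (A4) at $g$. Then all these cells have mode $Z_*$. By (B3), each block has at most one member in $X$. If a block has one, so do the blocks to its west and north, and their indices are compatible with it and with the boundary conditions. The block $B(g)$ has a member in $X$ with index in $P_{\rm acc}$. So every block has one, and their indices form an accepting tiling.

Conversely, take an accepting tiling. Let $X$ consist of the probes numbered by $Z_*$ and the cell selected by the tiling in each block. The selected cells fit, so they are not blocked. By (C1), all probes but at most one are switches reading the hub, which is not in $X$. The remaining probe, if there is one, is read by the hub and so precedes all other members of $X$. Thus no probe is blocked. Hence $X$ is a run, and it raises (A4) at $g$. ∎

### 3.6 Universality for Three Actions

The actions are $\bot,0,1$. We call 0 and 1 *live*, and the *sign* of an action records whether it is live. The set $F$ consists of a source rule and one rule for each gate type.

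The **source rule** has arity one. Its value is $\{0,1\}$ at $\bot$ and $\{\bot\}$ at a live action.

The **rule of a gate type** has one argument per port.

- If all arguments are $\bot$, its value is $\{\bot\}$.
- If some but not all are $\bot$, its value is $\{\bot,0,1\}$.
- If all are live, let $Y$ be the set of ports showing 1. The value contains 0. It contains 1 exactly when $Y$ is not a blocking set, and $\bot$ exactly when $Y$ is an alarm set.

The *skeleton* of an initial component of a game is obtained by deleting the arcs that enter players with the source rule. If the skeleton is acyclic, it is a circuit. Call the component *bad* if its skeleton is a safe circuit with an odd number of sources.

**Lemma 17.** A game over $F$ has an equilibrium if and only if none of its initial components is bad.

*Proof.* Give weight 1 to arcs entering sources and weight 0 to all other arcs.

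We first consider a component whose skeleton is a consistent circuit with $r$ sources. By Lemma 16, its nodes split into $r$ classes, one per source. Skeleton arcs stay inside classes, and each class receives exactly one deleted arc. By strong connectivity the classes are arranged in a single cycle. Hence the component has a directed cycle through all $r$ sources, and its weight is $r$.

Suppose that $r$ is odd and that an equilibrium is given. A source has the opposite sign to the player she reads. So it is impossible that every node has the sign of its own source. Let $v$ be the first node, in a topological order of the skeleton, that does not. Its proper ancestors in the skeleton all have the sign of its source. They cannot play $\bot$, since then $v$ would too. So they are live and $v$ plays $\bot$. Those that play 1 form a run, and this run raises an alarm at $v$. Since safe circuits are consistent by Lemma 15, a bad component has no equilibrium.

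Conversely, suppose that no initial component is bad. Treat each one as follows.

- If its skeleton has a cycle, or is a consistent circuit with an even number of sources, then the component has a cycle of even weight. Assign signs along that cycle, changing sign exactly on the arcs of weight 1.
- Otherwise its skeleton is an unsafe circuit. Choose a run that raises an alarm at some gate, and give that gate the sign of $\bot$.

Extend the signs to all players by Lemma 2. Let $X$ be the union of the chosen runs. A live player plays 1 if she is in $X$ and 0 otherwise.

Every source reads a player of the opposite sign, so she plays a best response. Consider a gate that reads a player of its own sign. If it plays $\bot$, or if its inputs have both signs, it plays a best response. Otherwise it and all its inputs are live. Then 0 is allowed, and 1 is played only by members of $X$, which are not blocked.

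The remaining players are the chosen alarm gates, which play $\bot$. This is a best response if some input plays $\bot$. If all inputs are live, it is a best response because of the alarm. ∎

**Proof of Theorem 9.** Take $\mathcal T$ from Lemma 5. By Lemmas 15 and 17, only the initial components whose skeletons are consistent circuits with an odd number of sources matter. By Lemma 16, such a component is not bad exactly when $\mathcal T$ accepts $(y(g),h(g))$ for one of its cells $g$ of index $t$. By Lemma 5, each of these conditions is either recognizably false or of the form $x\in L$. This gives the required conjunction of disjunctions.

For the other reduction, define a game $\Gamma(y,h)$. It has one source, which is the hub of every cell, and $m$ switches reading the source, which are the probes of every cell. Its cells form an $h\times|y|$ rectangle of blocks with top row word $y$, wired as intended in Section 3.5. The source reads the last cell of the bottom right block. The game is strongly connected and its skeleton is consistent.

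Given $x$, take $y=x\#^{S(x)-|x|}$ and $h=T(x)$. Every $y(g)$ is a prefix of $y$. A prefix in an accepted pair must contain $\#$, so it encodes $x$ itself. Hence $\Gamma(y,h)$ has an equilibrium exactly when $x\in L$. ∎

### 3.7 Universality without Ties

We now simulate $F$ by tie-free rules. A choice is stored on a cycle of players who copy one another, and an extra bit oscillates when that choice is not a best response. The work lies in controlling cycles whose members disagree about what is being simulated.

Fix a finite set of *colors*. A *role* is a tuple $\theta=(f;\kappa_0,\kappa_1,\dots,\kappa_k)$, where $f\in F$ has arity $k$ and the $\kappa_i$ are distinct colors. Let $\Theta$ be any set of roles. An action consists of:

- a *face*, made of a color, a *name* in $\{0,1\}$ and a *move* in $\{\bot,0,1\}$;
- a *memo*, which is a role together with a list of $k$ names;
- a *bit*.

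The set $F^*$ contains the unary identity rule and, for each $\theta\in\Theta$, a rule $g_\theta(c,a_1,\dots,a_k)$. Its unique value has the face of $c$, and its memo is $\mu=(\theta,\text{names of }a_1,\dots,a_k)$. Its bit is 0 if the player is *content*, and is the negation of the bit of $c$ otherwise. She is content if $c$ has color $\kappa_0$ and at least one of the following holds:

- **(i)** the memo of $c$ is not $\mu$;
- **(ii)** some $a_i$ has a color other than $\kappa_i$;
- **(iii)** the move of $c$ lies in $f(\text{moves of }a_1,\dots,a_k)$.

Consider a game over $F^*$, allowing players to read themselves and to repeat arguments. The arcs at first arguments form a digraph of in-degree one, whose connected components we call *teams*. Each team contains one cycle. Its *officers* are the players on that cycle who do not have the identity rule.

In an equilibrium, all members of a team have the same face. An assignment of faces to teams determines the memo of every officer, and hence which officers are content. Around a team's cycle, each player copies the bit, negates it, or resets it to 0. Players off the cycle just follow their rules. Therefore:

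> $(*)$ An assignment of faces extends to an equilibrium exactly when every team has an even number of officers or a content officer.

The *team digraph* has an arc $A\to B$ for each officer of $B$ who reads a member of $A$ as some $a_i$. A team is *regular* if it has an odd number of officers, all with the same role, who read the same team at each position $i\geq1$.

An initial component of the team digraph is *regular* if its teams are regular and their colors match. The latter means that a team read at position $i$ has its own $\kappa_0$ equal to the reader's $\kappa_i$. The colors in a role are distinct, so a regular component is a strongly connected game over $F$ in the sense of Definition 1.

**Lemma 18.** A game over $F^*$ has an equilibrium if and only if each regular initial component has one as a game over $F$.

*Proof.* Take an equilibrium and a regular initial component. By $(*)$, each of its teams has a content officer and therefore has its color $\kappa_0$. By regularity, (i) and (ii) fail. So (iii) holds, and the moves form an equilibrium over $F$.

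Conversely, give the teams of each regular initial component their colors $\kappa_0$ and the moves of an equilibrium. In every other initial component choose a *root* team by the first of the following cases that applies.

1. Some team has an even number of officers. Make it the root, with any color.
2. Some officer has a different role from the preceding officer on her cycle. Make her team the root, with her color $\kappa_0$. She is content by (i).
3. Some officer and the preceding one read different teams $A,A'$ at the same position. Make her team the root, with her color $\kappa_0$. Both $A$ and $A'$ lie in this component. Give them different names, so that she is content by (i).
4. All teams are regular, but some officer reads a team whose $\kappa_0$ she does not expect. Make her team the root, with her color $\kappa_0$. Every team in this component will receive its color $\kappa_0$, so she is content by (ii).

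Give the roots move 0, and choose all unspecified names arbitrarily. Give an arc of the team digraph weight 1 if its officer's role has the source rule, and weight 0 otherwise. Use Lemma 2 to extend the signs of the moves from the roots and the regular components.

Each remaining team gets move $\bot$ or 0 according to its sign. It gets the color $\kappa_0$ of the officer whose arc Lemma 2 supplies. By the definition of $F$, that officer satisfies (iii), so she is content. Now $(*)$ applies. ∎

**Proof of Theorem 10.** Use one color for the hub, $m$ colors for the probes, and cell colors $(a,\rho)\in[t]\times\{0,1\}^2$. Let $\Theta$ contain all roles. Lemma 18 and Theorem 9 give the reduction to $L$.

For the other direction, color each cell of $\Gamma(y,h)$ by its index and the parities of its row and column. Each player and those she reads then have pairwise distinct colors, so she has a role $\theta$. Give her the rule $g_\theta$, and as first argument a new identity player who reads her. The resulting game $\Gamma^*(y,h)$ satisfies Definition 1. Its team digraph is a single regular component, namely $\Gamma(y,h)$. ∎

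### 3.8 Guaranteed Equilibria

**Proof of Theorem 12.** Let $\mathcal T'$ be a second tiling system. Add a tile of $\mathcal T'$ to each cell color as a third entry. Keep only the roles $(f;\kappa_0,\dots,\kappa_k)$ that satisfy these conditions:

- $\kappa_0$ is a cell color of index $a$ exactly when $f$ is the rule of a cell of index $a$.
- If $f$ is the rule of a cell of index $t$, the tile of $\kappa_0$ meets the top and left boundary conditions of $\mathcal T'$ for its kind. The colors expected at $W_t$ and $N_t$, when these ports exist, are cell colors whose tiles are compatible with it in $\mathcal T'$.
- If $f$ is the source rule, then $\kappa_1$ is a cell color of index $t$ whose tile is in the accepting set of $\mathcal T'$.

In a regular component with a consistent skeleton, every source reads a cell $g$ of index $t$. The colors in the rectangle of $g$ show that $\mathcal T'$ accepts $(y(g),h(g))$. Conversely, an accepting $\mathcal T'$-tiling of $(y,h)$ provides the colors needed to build $\Gamma^*(y,h)$ from the remaining roles.

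For (a), let $\mathcal T$ have $P_{\rm acc}=\emptyset$. If $\mathcal T'$ accepts some $(y,h)$, then $\Gamma(y,h)$ is bad, so $\Gamma^*(y,h)$ has no equilibrium. If $\mathcal T'$ accepts nothing, then no regular component is bad, and every game has an equilibrium by Lemmas 17 and 18. Which of these holds is undecidable.

For (b), let $M$ guess and check a solution of the search problem. Obtain $\mathcal T$ from $M$ by Lemma 5. Obtain $\mathcal T'$ in the same way, but with every halting state accepting. By totality the two systems accept the same pairs. Hence no regular component is bad, and every game has an equilibrium.

The proofs of Lemmas 16–18 construct one in polynomial time from an alarm-raising run in each component that needs it. For an inconsistent skeleton, Lemma 15 lets us find such a run by enumeration. For a consistent skeleton, take a cell $g$ read by a source. A solution for the instance encoded by $y(g)$ gives an accepting $\mathcal T$-tiling, and hence the run.

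Conversely, given an instance $x$, put $y=x\#^{S(x)-|x|}$ and $h=T(x)$. Any computation of $M$ gives an accepting $\mathcal T'$-tiling, so we can build $\Gamma^*(y,h)$. By the proofs of Lemmas 18 and 17, an equilibrium of this game yields a run that raises an alarm. The alarm must be (A4), so Lemma 16 yields an accepting $\mathcal T$-tiling. This tiling encodes a solution for $x$. ∎

## 4. Discussion and Future Work

When the graph is restricted, pure equilibria behave like homomorphisms once sinks are removed [9]. When the utilities are restricted, they do not. For two actions, the fact that each player owns one constraint produces tractable cases with no counterpart in Schaefer's theorem. From three actions on, the same fact lets an instance certify its own shape, and every complexity in NP occurs. Theorem 12 adds that a guaranteed equilibrium can be exactly as hard to find as, for example, the prime factors of an integer.

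Several questions remain. Theorem 9 uses ties and the convention that neighbors are distinct. Theorem 10 needs neither, but its action set depends on $L$. Assuming P ≠ NP, we do not know the least number of actions for which the tie-free dichotomy fails. Our rules also have large arity, so a dichotomy may hold for three actions and very small in-degree. Finally, we have not treated Kosub's variant in which functions of unbounded arity are given by tables.

## Appendix A. Proof of Lemma 13

There are $f,g\in F$ with $f(0^p)=\{1\}$ and $g(1^q)=\{0\}$. There are also $h\in F$ and $a\le b$ with $h(a)=\{1\}$ and $h(b)=\{0\}$. Choose such $a,b$ at minimum distance $j\ge1$. Then $h$ has value $\{0,1\}$ strictly between them. So, whenever constant players are available, fixing the positions where $a$ and $b$ agree gives the rule
$$A_j(x_1,\dots,x_j)=\{1-x_1,\dots,1-x_j\}.$$

**A game without an equilibrium.** We first build a game with a player who plays 0 in every equilibrium. Its players are the binary words with at most $p$ zeros and at most $q$ ones.

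- If $w$ ends in 1, append zeros until there are $p+1$ of them, and call the result $\ell(w)$. Player $w$ has rule $f$. She reads the $p$ prefixes of $\ell(w)$, other than $w$, that are followed in $\ell(w)$ by a zero.
- Otherwise, append ones until there are $q+1$ of them, and call the result $\ell(w)$. Player $w$ has rule $g$. She reads the $q$ other prefixes that are followed by a one.

Given an equilibrium, start with the empty word. Repeatedly append the action of the current word, until reaching a word $\ell$ that is not a player. Suppose that $\ell$ contains a 1, and let $w$ be $\ell$ with its last maximal block of equal letters removed. Then $\ell=\ell(w)$. So $w$ and everyone she reads all play 0 under rule $f$, or all play 1 under rule $g$. This is impossible. Hence $\ell=0^{p+1}$, and the empty word plays 0.

Exchanging the two actions gives a game with a player who plays 1 in every equilibrium. If either game has no equilibrium, we are done. Otherwise disjoint copies of them supply constants, and so $A_j$ is available.

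Take a digraph from Theorem 4(b), delete arcs until every in-degree is $j$, and give every vertex the rule $A_j$. In an equilibrium, each vertex would have an in-neighbor with the opposite action. Following these backwards would give an even cycle. So there is no equilibrium.

**A negation gadget.** First take $\max(p,q,1)$ players with rule $f$ and equally many with rule $g$, each reading players of the other group. This game has an equilibrium in which the first group plays 1 and the second plays 0. Its copies supply players who *can* take a prescribed action.

Among the gadgets that have no equilibrium for any values of their inputs, choose one with the fewest non-input players. Such gadgets exist by the first part. Pick a non-input player $y$, and let everyone who reads $y$ read a new input $x$ instead. Every equilibrium of the new gadget has $y\ne x$.

Without $y$, the new gadget has fewer non-input players, so it has an equilibrium for some values of its inputs. Nobody reads $y$, so this equilibrium extends to $y$. Replace the old inputs by players who can take those values.

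We now have a gadget with the single input $x$, in which $y=1-x$ in every equilibrium. It has an equilibrium for $x=c$, for some $c$. If it has one for both values, it is a negation gadget.

Otherwise it forces its input to equal $c$. Attaching it to a player who can play $c$ produces both constants, namely $x$ and $y$. So $A_j$ is available. If $j=1$, it is the required gadget.

Let $j\ge2$, and assume by symmetry that $c=1$. Forcing a player with rule $A_j(u,v,1,\dots,1)$ to play 1 forbids exactly $u=v=1$. With $v$ a constant 1, this forces $u=0$. We can therefore force a player with rule $A_j(u,v,0,\dots,0)$ to play 0, which forbids exactly $u=v=0$. Finally, a player with rule $A_j(0,1,\dots,1)$ is indifferent between her actions. Imposing both prohibitions on her and an input gives a negation gadget. ∎

## Appendix B. Proof of Lemma 15

Suppose that the circuit is consistent. A switch and its input cannot both lie in a run, so (C1) excludes (A1). By (C2), a cell and its data inputs have the same mode. In (A2), the data input would therefore be a member of the run blocked by (B1). In (A3), the cell read at $\alpha$ would be a member blocked by (B2), because the link holds.

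Conversely, suppose that no run of at most five nodes raises (A1), (A2) or (A3). Fix a cell $g$ with hub $s$ and probes $p_1,\dots,p_m$. We use three facts: the inputs of a gate are distinct; sources are never blocked; and a cell is blocked only if at least two of its probe ports are on.

**(C1).** The set $\{s,p_i\}$ raises (A1), so it is not a run. The blocked member sees at most one node of this set. It must therefore be a switch reading the other member.

A switch has only one input. So all probes are switches reading $s$, except possibly for one *exceptional* probe that is read by $s$. The exceptional probe precedes $s$ and all other probes. The other probes are not blocked by any set that omits $s$.

**(C2).** Let $v$ be a data input at a port expecting $\mu$. For each edge $\{i,j\}$ of $G_\mu$, the set $X_{ij}=\{p_i,p_j,v\}$ raises (A2), so it is not a run.

Since $G_\mu$ has three disjoint edges, we can choose one that avoids the exceptional probe and, if $v$ is a switch reading a probe, avoids that probe too. For this edge neither probe is blocked, so $v$ is. By the choice of the edge, $v$ is not a switch. Thus $v$ is a cell, with some label $\lambda$, and $p_i,p_j$ are among its probes. In particular $v$ comes after $s$, and hence after the exceptional probe.

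It follows that no probe is blocked by any of the sets $X_{ij}$, so each of these sets blocks $v$. At most two ports of $v$ are on, so only (B1) can apply. Thus $p_i$ and $p_j$ are probes of $v$, at positions that form an edge of $G_\lambda$.

Every vertex of $G_\mu$ lies on an edge. So sending $i$ to the position of $p_i$ among the probes of $v$ defines an injective homomorphism from $G_\mu$ to $G_\lambda$. Both are trees on $m$ vertices, so this map is an isomorphism. By the choice of the trees, $\lambda=\mu$ and the map is the identity. This proves (C2).

**(C3).** Consider a link $\alpha.\pi=\beta$. Let $v$ and $u$ be the cells read at $\alpha$ and $\beta$, and let $\mu$ be the label of $v$. The set
$$X=\{p_i:i\in Z_{\mu,\pi}\}\cup\{u,v\}$$
has five nodes and raises (A3), so it is not a run.

As before, it blocks no probe. By (C2), both $u$ and $v$ have mode $Z_{\mu,\pi}$. The label of $u$ differs from $\mu$, so $u$ is not blocked. Hence $v$ is blocked by (B2), and the node it reads at $\pi$ belongs to $X$. That node is neither one of its probes nor $v$ itself. It is therefore $u$, and the link holds. ∎
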